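# The degree of reconstruction at the Kesten–Stigum threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a Markov chain broadcast on a tree with $N$ leaves. Above the Kesten–Stigum threshold, a linear function of the leaves is correlated with the root. Below it, Huang and Mossel proved that polynomials need degree $N^{\Omega(1)}$. We determine what happens at the threshold. For the Potts channel with $q\ge5$ states, the necessary and sufficient degree is $\Theta((\log N)^{1/\alpha})$, where $\binom{2\alpha}{\alpha}=\frac{q-2}{2}$. For every positive chain with a simple dominant second eigenvalue, an explicit cubic invariant decides whether polylogarithmic degree suffices, and gives the exponent when it does. For the Potts channel we also find the asymptotic value of the Huang–Mossel exponent just below the threshold.

## 1. Introduction

Fix $d\ge2$ and a $q\times q$ stochastic matrix $M$ with positive entries and stationary law $\pi$. Take the $d$-ary tree of height $h$, with root $o$ and $N=d^h$ leaves. Draw $X_o\sim\pi$, and let each child independently draw its state from its parent's state using $M$.

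Let $V_D$ be the span of the functions that depend on at most $D$ leaves. These are the polynomials of degree at most $D$. Let $H$ be the mean-zero subspace of $L^2(\pi)$. The degree-$D$ correlation is
$$s_D(h)=\max\{\mathbb E[g(X_o)f]:\ g\in H,\ f\in V_D,\ \|g\|=\|f\|=1\}.$$
Let $\lambda$ be an eigenvalue of $M$ on $H$ of largest modulus.

### Previous results

- If $d|\lambda|^2>1$, then $s_1(h)$ stays bounded away from zero (Kesten and Stigum [KS]).
- Koehler and Mossel [KM] proved that degree $N^{\Omega(1)}$ is needed when $\lambda=0$. They asked whether the Kesten–Stigum bound is sharp for low-degree polynomials, specifically whether degree $O(\log N)$ fails whenever $d|\lambda|^2<1$. See also [Mo].
- Huang and Mossel proved this [HM1]. They then showed that if $d|\lambda|^2<1$, degree $N^c$ fails for some $c=c(M,d)>0$ [HM2]. This is the best previous result. It covers all ergodic chains, but needs the strict inequality and does not identify $c$.
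- For Potts channels with $q\ge5$, unrestricted estimators succeed at and slightly below the threshold (Sly [Sl]).

For these Potts channels at $d\lambda^2=1$, the above results leave the required degree anywhere between $2$ and $N$.

### New results

**Theorem 1.** If $d|\lambda|^2\le1$, then $s_D(h)\to0$ as $h\to\infty$ for every fixed $D$.

The new case is equality. For sharp results we assume:

**(H)** The eigenvalue $\lambda$ is real and semisimple, and all other eigenvalues of $M$ on $H$ have smaller modulus. The permutations of the states that preserve $M$ act irreducibly on the eigenspace $H_\lambda$.

Irreducibility is automatic when $\lambda$ is simple, so (H) holds for generic reversible chains. It also holds for the Potts channel $M_{ij}=\lambda\delta_{ij}+(1-\lambda)/q$.

Let $\varphi=(\varphi_1,\dots,\varphi_r)$ be an orthonormal basis of $H_\lambda$. Let $\psi=(\psi_1,\dots,\psi_r)$ satisfy $M^*\psi_i=\lambda\psi_i$ and $\langle\psi_i,\varphi_j\rangle=\delta_{ij}$, where $M^*$ is the adjoint in $L^2(\pi)$. Put
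$$\gamma=\frac1r\sum_{i,j,k}\mathbb E_\pi[\psi_i\varphi_j\varphi_k]^2 .$$
When $\gamma>2$, let $\alpha>0$ be the unique solution of
$$\frac{\Gamma(2\alpha+1)}{\Gamma(\alpha+1)^2}=\frac\gamma2 .$$
For Potts channels $\psi=\varphi$ and $\varphi(i)\cdot\varphi(j)=q\delta_{ij}-1$, which gives $\gamma=q-2$. For two states, $\gamma=(\pi_1\pi_2)^{-1}-4$.

For a sequence $z$ with $z_0=0$, write
$$S_D(z)=\sum_{\substack{m,m'\ge1\\ m+m'\le D}}(z_m-z_{m-1})(z_{m'}-z_{m'-1}).$$

**Theorem 2.** Assume (H) and $d\lambda^2=1$. There are $c,C>0$, depending only on $M$ and $d$, such that the following hold for all $D,h\ge1$.

- **(a)** If $\gamma>2$, then
$$c\min\{1,D^\alpha/h\}\le s_D(h)^2\le C\min\{1,D^\alpha/h\}.$$
- **(b)** If $\gamma=2$, then $s_D(h)^2\le C_\beta D^\beta/h$ for every $\beta>0$.
- **(c)** If $\gamma<2$, then $s_D(h)^2\le C/h$ whenever $D\le N^c$.
- **(d)** For fixed $D$ and any $\gamma$, $(1-1/d)\,h\,s_D(h)^2\to\kappa_D$ as $h\to\infty$. Here $\kappa_0=0$, and $\kappa_D$ is the positive root of $\kappa_D^2-\kappa_D=\frac\gamma2S_D(\kappa)$.

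So polylogarithmic degree achieves nonvanishing correlation if and only if $\gamma>2$. In that case the required degree is $\Theta((\log N)^{1/\alpha})$.

| Potts states | $\alpha$ | Required degree |
|---|---|---|
| $5$ | $\approx0.70$ | about $(\log N)^{1.44}$ |
| $6$ | $1$ | $\log N$ |
| $14$ | $2$ | $(\log N)^{1/2}$ |

In particular, at the threshold degree $O(\log N)$ fails for $q\le5$ and succeeds for $q\ge6$. For $q=6$, the recursion in (d) gives $\kappa_D=D$.

Near the threshold, write
$$\theta=d\lambda^2,\qquad \varepsilon=|\theta-1|,\qquad \tau(h)=\sum_{j=0}^h\theta^{-j}.$$

**Theorem 3.** Let $M_{ij}=\lambda\delta_{ij}+(1-\lambda)\pi_j$, where either $\pi$ is uniform and $q\ge5$, or $q=2$ and $\pi_1\pi_2<1/6$. Fix a sign of $\lambda$ for which $M$ is positive at $\theta=1$; the positive sign always qualifies. There are $\varepsilon_0,B,c,C>0$, depending only on $\pi$ and $d$, such that for $\varepsilon\le\varepsilon_0$ and all $D,h\ge1$,
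$$c\min\Big\{1,\frac{D^{\alpha-B\sqrt\varepsilon}}{\tau(h)}\Big\}\le s_D(h)^2\le C\,\frac{D^{\alpha+B\sqrt\varepsilon}}{\tau(h)}.$$

Let $D_*$ be the least degree that achieves a fixed, sufficiently small correlation. For $\theta=1+\varepsilon$, Theorem 3 gives $D_*\asymp\min\{h,1/\varepsilon\}^{1/\alpha}$. For $\theta=1-\varepsilon$, every limit point of $\log D_*/\log N$ as $h\to\infty$ is
$$\frac{\varepsilon}{\alpha\log d}\,\big(1+O(\sqrt\varepsilon)\big).$$
This identifies the best exponent in [HM2] asymptotically.

We do not treat matrices with zero entries, and for $\gamma=2$ we do not determine the exact degree.

### Method

The starting idea comes from Adamczak and Miłoś [AM], who studied $U$-statistics of a branching Ornstein–Uhlenbeck system, including its critical regime. They split a statistic into canonical kernels by the Hoeffding decomposition. They then show that every branch of the genealogy carrying a lone centred variable contributes a small factor.

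We apply this principle a few generations at a time, with the unknown $s_D$ itself as the small factor. This makes the estimates uniform in $D$ and yields a closed recursion (Proposition 6).

Comparison with independent subtrees and induction by doubling the degree also appear in [HM2]. For unrestricted degree, our recursion reduces to the expansion of [Sl], which builds on [BCMR]. The condition $\gamma>2$ matches the known criteria $q\ge5$ [Sl] and $\pi_1\pi_2<1/6$ [LN, RSZ] for non-tightness of the Kesten–Stigum bound. The proofs below do not rely on any of these results.

## 2. Decoupling

Let $P_D$ be the orthogonal projection onto $V_D$ in $L^2$ of the whole process, with $P_{-1}=0$. Then $s_D=\max\|P_Dg(X_o)\|$ over unit $g\in H$, and $s_0=0$. Constants $c,C>0$ may change from line to line and do not depend on $D$ or $h$. Projections act coordinatewise on vectors.

Consider a tree of height $h+k$. Under the *decoupled law* $\nu$, levels $0,\dots,k-1$ have their usual law. The subtrees rooted at level $k$ are stationary broadcast processes, independent of each other and of the top levels. The true law has $\nu$-density
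$$W=\prod_{v\text{ at level }k}\frac{M(X_{\mathrm{parent}(v)},X_v)}{\pi(X_v)}\in[c_k,C_k].$$

Let $Q_D$ be the $\nu$-orthogonal projection onto $V_D$, and define $Tf=Q_D(Wf)$ on $V_D$. The operator $T$ is $\nu$-self-adjoint with spectrum in $[c_k,C_k]$. For any $F$, put $U=Q_D(WF)$. The normal equations give $P_DF=T^{-1}U$, so
$$\|P_DF\|^2=\langle U,T^{-1}U\rangle_\nu\le C_k\|U\|_\nu^2.\tag{1}$$

A superscript $v$ denotes the copy of an object in the subtree rooted at $v$. The space $V_D$ is the sum of the spaces $\bigotimes_vV^v_{m_v}$ with $\sum m_v\le D$. Hence, if each $G_v$ depends only on subtree $v$,
$$Q_D\prod_vG_v=\sum_{\sum m_v\le D}\ \prod_v(P^v_{m_v}-P^v_{m_v-1})G_v,\tag{2}$$
and the summands are $\nu$-orthogonal. The norm of (2) is at most $\prod_v\|P_D^vG_v\|$.

Also $Q_D=Q_DP_D^v$, where $P_D^v$ acts on one tensor factor. This gives the *lone-branch bound*: if $g\in H$ and $G$ does not depend on subtree $v$, then
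$$\|Q_D(g(X_v)G)\|_\nu\le s_D(h)\,\|g\|\,\|G\|_\nu.\tag{3}$$

Call a function $\Phi$ of the level-$k$ states *degenerate* if $\mathbb E_\nu[\Phi\mid X_v]=0$ for every $v$. By the Hoeffding decomposition, $\Phi$ is a combination of at most $C_k$ *monomials* $\prod_{v\in I}g_v(X_v)$ with $|I|\ge2$. Here the $g_v$ belong to a fixed orthonormal basis of $H$, and the coefficients are at most $\|\Phi\|_\nu$ in absolute value.

**Lemma 4.** For all $D,k\ge1$ and $h\ge0$,
$$s_D(h+k)\le s_1(k)+C_k\,s_{\lfloor D/2\rfloor}(h).$$

*Proof.* Take a unit $g\in H$. Let $L$ be the projection of $g(X_o)$ onto degree-one functions of the level-$k$ states, so $\|L\|\le s_1(k)$. The residual $g(X_o)-L$ is orthogonal to every function of a single level-$k$ state. Therefore
$$\Phi=\mathbb E_\nu[W(g(X_o)-L)\mid\text{level }k]$$
is degenerate. By (1), $\|P_D(g(X_o)-L)\|\le C_k\|Q_D\Phi\|_\nu$.

For each monomial of $\Phi$, fix two of its vertices. In every term of (2), one of them has $m_v\le D/2$. So the projection of the monomial has squared norm at most $2s_{\lfloor D/2\rfloor}(h)^2$. ∎

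**Lemma 5.** If $d|\lambda|^2\le1+1/k$, then $s_1(k)^2\le C/k$.

*Proof.* Assume $k\ge q$. For unit $g\in H$, symmetry of the tree gives $f:=P_1g(X_o)=\sum_{\text{leaves }v}p(X_v)$ for some $p\in H$. Put $\widetilde M=\sqrt d\,M$. Since $M$ is positive, its norm on $H$ is less than $1$. Revealing the levels one at a time gives
$$\|f\|^2\ge\sum_{j=0}^{k-1}d^{k+j}\big(\|M^jp\|^2-\|M^{j+1}p\|^2\big)\ge c\,d^k\sum_{j<k}\|\widetilde M^jp\|^2.$$
Also $\|\mathbb E[f\mid X_o]\|^2=d^k\|\widetilde M^kp\|^2$.

Let $n=\lfloor k/(q-1)\rfloor$ and consider the monic degree-$k$ polynomial
$$t^{k-n(q-1)}\prod_\zeta\Big(t^n-\frac1n\sum_{i=1}^n\zeta^it^{n-i}\Big),$$
where $\zeta$ runs over the eigenvalues of $\widetilde M$ on $H$, with multiplicity. Each factor vanishes at its $\zeta$, so the polynomial annihilates $\widetilde M$ on $H$ by Cayley–Hamilton.

The non-leading coefficients of each factor have $\ell^1$ norm at most $2$ and $\ell^2$ norm at most $2/\sqrt n$. By Young's inequality, those of the product have $\ell^2$ norm at most $C/\sqrt k$. Hence $\|\widetilde M^kp\|^2\le(C/k)\sum_{j<k}\|\widetilde M^jp\|^2$. It follows that
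$$\|f\|^2=\mathbb E[fg(X_o)]\le\|\mathbb E[f\mid X_o]\|\le\sqrt{C/k}\,\|f\|.\qquad∎$$

**Proof of Theorem 1.** By induction on $D$, Lemma 4 gives $\limsup_hs_D(h)\le s_1(k)$ for every $k$. Now apply Lemma 5. ∎

## 3. A recursion uniform in the degree

From now on we work in one of two settings.

- **Setting I** is that of Theorem 2, so $\varepsilon=0$.
- **Setting II** is that of Theorem 3, with $\varepsilon$ small and in particular $\theta\in[1/2,2]$. Here $H_\lambda=H$, $\psi=\varphi$, and all constants are uniform in $\lambda$.

Put $b=d(d-1)\lambda^4$. Let $H'$ be the orthogonal complement of $H_\lambda$ in $H$. It is $M^*$-invariant, and the eigenvalues of $M^*$ on it have modulus less than $|\lambda|$. Choose a norm $|\cdot|_*$ on $H'$ and $\rho\in(0,1)$ with
$$\sqrt d\,|M^*g|_*\le\rho|g|_*\quad(g\in H'),\qquad \sqrt\theta\,\|M^*g\|\le\rho\|g\|\quad(g\in H).\tag{4}$$
Testing against $1$ and $\varphi$ shows that
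$$M_{ij}/\pi_j=1+\lambda\,\varphi(i)\cdot\psi(j)+n(i,j),\qquad n(i,\cdot)\in H'.\tag{5}$$

On the tree of height $h$, define $\xi_m=P_m\psi(X_o)$ and $\eta_m=\xi_m-\xi_{m-1}$. The symmetric matrix $\mathbb E[\xi_m\xi_m^{\mathsf T}]$ commutes with the irreducible action in (H), so it equals $x_mI$ for a scalar $x_m=x_m(h)$. The sequence $x_m$ is nondecreasing, $x_0=0$, and $\mathbb E[\eta_m\eta_m^{\mathsf T}]=(x_m-x_{m-1})I$.

We track two error terms and their sum:
$$R_D=\max_{g\in H',\ |g|_*\le1}\|P_Dg(X_o)\|,\qquad
\Delta_D=\max_{\substack{g\in H,\ \|g\|\le1\\ m\le D}}\|P_D(g(X_o)\xi_m)\|,\qquad e_D=R_D+\Delta_D.$$
Every $g\in H$ equals $\sum_i\langle g,\varphi_i\rangle\psi_i$ plus an element of $H'$. Hence
$$\sqrt{x_D}+e_D\le Cs_D,\qquad |s_D-\sqrt{x_D}|\le CR_D.\tag{6}$$

For $Y=\sum_{\text{leaves }v}\varphi_1(X_v)$ we have $\mathbb E[\psi_1(X_o)Y]=(d\lambda)^h$ and $\mathbb EY^2\le d^h\sum_{j=0}^h\theta^j$. Therefore
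$$x_1(h)\ge1/\tau(h).\tag{7}$$

**Proposition 6.** Write $s,x,e$ for $s_D(h),x_D(h),e_D(h)$. For all $D\ge1$ and $h\ge0$,
$$e_D(h+1)\le\rho e+Cs^2,\tag{8}$$
$$\Big|x_D(h+1)-\theta x-b\Big(\frac\gamma2S_D(x_\cdot(h))-x^2\Big)\Big|\le Cs^3(s^2+e).\tag{9}$$

*Proof.* Use Section 2 with $k=1$, and number the children $j=1,\dots,d$. The symbols $\xi_m,\eta_m,R_D,\Delta_D$ refer to height $h$. For functions, $O(\cdot)$ refers to the $L^2$ norm; the two laws give comparable norms.

Expand $W$ as a product of factors $1+(M(X_o,X_j)/\pi(X_j)-1)$. Then $w=\mathbb E_\nu[W\mid X_1,\dots,X_d]$ is $1$ plus a degenerate function. For $g\in H$,
$$\mathbb E_\nu[g(X_o)W\mid X_1,\dots,X_d]=\sum_j(M^*g)(X_j)+\text{a degenerate function}.\tag{10}$$

**A transfer principle.** Let $m\le D$, and let $Z\in V_m$ on the tree of height $h$ satisfy $\|Z\|\le Cs$ and $|\mathbb EZ|\le Cs^2$. We claim that if $Q_m(WF)=\sum_jZ^j+O(s^2)$, then
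$$P_mF=\sum_jZ^j+O(s^2),\qquad\|P_mF\|\le\sqrt d\,\|Z\|+Cs^2.\tag{11}$$

Each monomial of $w-1$ contains an index other than $j$. So (3) gives $Q_m(WZ^j)=Z^j+O(s^2)$. Applying (1) to $F-\sum_jZ^j$ proves the first claim.

Under the true law the $Z^j$ are independent given $X_o$, and $\|\mathbb E[Z^j\mid X_o]\|\le|\mathbb EZ|+s\|Z\|\le Cs^2$. Thus $\|\sum_jZ^j\|^2\le d\|Z\|^2+Cs^4$, which proves the second claim.

**Proof of (8).** By (2) and (10), the principle applies to $F=g(X_o)$ with $Z=P_m(M^*g)(X_o)$. For $g\in H'$, (4) gives $R_D(h+1)\le\rho R_D+Cs^2$. For $g=\psi$ we obtain, at height $h+1$,
$$P_m\psi(X_o)=\lambda\sum_j\xi^j_m+O(s^2).$$

To bound $\Delta_D(h+1)$ it therefore suffices to consider $F=\lambda g(X_o)\sum_j\xi_m^j$ with $\|g\|\le1$. By (10) and (3),
$$Q_D(WF)=\sum_jZ^j+O(s^2),\qquad Z=\lambda P_D\big((M^*g)(X_o)\xi_m\big).$$
Indeed, every other term has a centred factor in a subtree different from that of $\xi_m^j$. We have $|\mathbb EZ|\le Cs^2$ and $\sqrt d\,\|Z\|\le\sqrt\theta\,\|M^*g\|\Delta_D\le\rho\Delta_D$. So (11) gives $\Delta_D(h+1)\le\rho\Delta_D+Cs^2$, and (8) follows.

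**Proof of (9).** Put $\hat e=s^2+e\le Cs$. In this step, norms and inner products at height $h+1$ are taken under $\nu$. Let $U=Q_D(W\psi(X_o))$ and $J=T-I$, so that $Jf=Q_D((w-1)f)$. By (1) and the identity $T^{-1}=I-J+JT^{-1}J$,
$$r\,x_D(h+1)=\|U\|^2-\langle U,JU\rangle+O(\|JU\|^2).\tag{12}$$

*The term $\|U\|^2$.* Define a bilinear map $\Lambda:\mathbb R^r\times\mathbb R^r\to\mathbb R^r$ by $\Lambda(u,v)=\mathbb E_\pi[\psi\,(\varphi\cdot u)(\varphi\cdot v)]$. Its squared Hilbert–Schmidt norm is $r\gamma$. By (5) and (2), $U=U_1+U_2+U_3$, where
$$U_1=\lambda\sum_j\xi_D^j,\qquad U_2=\lambda^2\sum_{j<l}U^{jl},$$
$$U^{jl}=\sum_{m+m'\le D}\Lambda(\eta^j_{m'},\eta^l_m)=\sum_{m\le D}\Lambda(\xi^j_{D-m},\eta^l_m).$$
The remainder $U_3$ consists of the terms with two children and a factor $n$, and the terms with at least three children. Hence
$$\|U_3\|\le C(sR_D+s^3)\le Cs\hat e.$$
Terms involving different sets of children are orthogonal. Moreover
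$$\|U_1\|^2=r\theta x,\qquad\|U_2\|^2=\lambda^4\binom d2r\gamma\,S_D(x_\cdot(h))\le Cs^4.$$
Therefore
$$\|U\|^2=r\theta x+rb\,\frac\gamma2S_D(x_\cdot(h))+O(s^3\hat e).\tag{13}$$

*The bound $\|JU_i\|\le Cs\hat e$.* For $U_3$ this holds because $J$ is bounded. For the other two, take a monomial $\prod_{i\in I}g_i(X_i)$ of $w-1$.

The projection of its product with $\xi_D^j$ has norm at most $s\Delta_D$ if $j\in I$, and at most $Cs^3$ otherwise. This handles $U_1$.

For its product with $U^{jl}$, (3) gives the bound $Cs^3$ unless $I=\{j,l\}$. In that case, apply $P_D^j$ first. The result is
$$g_l(X_l)\sum_m\Lambda\big(P_D^j(g_j(X_j)\xi^j_{D-m}),\ \eta^l_m\big).$$
The factor $g_l$ is bounded and the summands are orthogonal. So the norm is at most $C\Delta_D(\sum_m\|\eta_m\|^2)^{1/2}\le Cs\Delta_D$. This handles $U_2$.

*The term $\langle U,JU\rangle$.* Since $\|U_2+U_3\|\le Cs^2$, we now have
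$$\langle U,JU\rangle=\langle U_1,JU_1\rangle+O(s^3\hat e),\qquad\|JU\|^2=O(s^3\hat e).$$
By (5), $\mathbb E[\xi_D^j\mid X_o]=\lambda x\,\varphi(X_o)+O(sR_D)$. Conditional independence under the true law gives
$$\langle U_1,JU_1\rangle=\mathbb E|U_1|^2-\mathbb E_\nu|U_1|^2=\lambda^2d(d-1)\,\mathbb E[\xi_D^1\cdot\xi_D^2]=rbx^2+O(s^3\hat e).$$
Substituting these estimates and (13) into (12) proves (9). ∎

## 4. The convolution

We will compare $x$ with explicit barriers. This needs three facts about $S_D$.

First, for nondecreasing sequences vanishing at $0$,
$$x_m\le z_m\ \text{ for all }m\le D\quad\Longrightarrow\quad S_D(x)\le S_D(z).\tag{14}$$
This holds because $\sum_m(x_m-x_{m-1})z_{D-m}$ is symmetric in $x,z$ and monotone in $z$.

Second, let $z$ be continuous and nondecreasing on $[0,\infty)$ with $z(0)=0$. Put $(z*z)(t)=\int_0^tz(t-t')\,dz(t')$. Then $S_D(z)$ is the $dz\otimes dz$ measure of $\{\lceil t\rceil+\lceil t'\rceil\le D\}$, so
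$$(z*z)(D-1)\le S_D(z)\le(z*z)(D).\tag{15}$$

The third fact is where $\alpha$ enters.

**Lemma 7.** Let $\gamma>2$, and let $z(t)=t^\alpha\exp L(t)$ be as above. Put $\ell(t)=\min\{1,|L(t)-L(t/2)|\}$. There is $c=c(\alpha)>0$ such that:

- if $L$ is nondecreasing, then $\frac\gamma2(z*z)(t)\le(1-c\,\ell(t))\,z(t)^2$;
- if $L$ is nonincreasing, then $\frac\gamma2(z*z)(t)\ge(1+c\,\ell(t))\,z(t)^2$.

*Proof.* Fix $t$ and put $p(t')=z(t)(t'/t)^\alpha$. The beta integral gives
$$(p*p)(t)=z(t)^2\,\frac{\Gamma(\alpha+1)^2}{\Gamma(2\alpha+1)}=\frac2\gamma z(t)^2.$$
In the first case $z\le p$ on $[0,t]$ and $z\le(1-\ell(t)/2)p$ on $[0,t/2]$. By symmetry of convolution,
$$(z*z)(t)\le\int_0^tz(t-t')\,dp(t')\le(p*p)(t)-\frac{\ell(t)}2\int_{t/2}^tp(t-t')\,dp(t').$$
The last integral is a positive constant times $z(t)^2$.

In the second case $z\ge p$ on $[0,t]$ and $z\ge(1+\ell(t))p$ on $[0,t/2]$. The same argument applies with the inequalities reversed. ∎

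The barriers use the increasing function $\omega(u)=u/\sqrt{u+\varepsilon}$, which is $\sqrt u$ in Setting I. For $0<p\le1$,
$$p\,\omega(u)\le\omega(pu)\le\sqrt p\,\omega(u),\qquad\omega(u)\le\sqrt u\le\omega(u)+\sqrt\varepsilon,\qquad\varepsilon\,\omega(u)\le\sqrt\varepsilon\,u.\tag{16}$$
We also use that $\tau$ is increasing and that $\tau(h+1)=1+\tau(h)/\theta\le3\tau(h)$.

## 5. Upper bounds on the correlation

Proposition 6 is informative only once $s_D$ is small. The next lemma uses Lemma 4 to enter that region.

**Lemma 8.** There are constants $\rho_1\in(1/2,1)$ and $C_1,C_2,\delta_0>0$ with the following property. For every $\delta\in(0,\delta_0]$ there are $k\ge1$ and $\delta'\in(0,\delta]$ such that the statement below holds when $\varepsilon\le1/k$.

Let $z_D(h)\in[0,\infty]$ be nondecreasing in $D$, with $z_0=0$ and $z_1(h)>\delta$ for $h\le k$. Suppose that whenever $D\ge1$ and $z_D(h+1)\le\delta$:

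1. $z_D(h+1)\ge\rho_1z_D(h)$;
2. $z_{\lfloor D/2\rfloor}(h+1-k)\le\delta'$;
3. if also $z:=z_D(h)\le\delta$, then
$$z_D(h+1)\ge\theta z+b\Big(\frac\gamma2S_D(z_\cdot(h))-z^2\Big)+C_2z^{5/2}.$$

Then $x_D(h)\le z_D(h)$ and $e_D(h)\le C_1z_D(h)$ whenever $z_D(h)\le\delta$.

*Proof.* Take $\rho_1=(1+\rho)/2$. By (6), if $x\le z$, $e\le C_1z$ and $C_1^2z\le1$, then $s^2\le Cz$ with $C$ independent of $C_1$. Choose $C_1\ge1$ so large that the right side of (8) is then at most $\rho_1C_1z$. Choose $C_2$ so that the right side of (9) is at most $C_2z^{5/2}$. Put $\delta_0=\min\{1/4,C_1^{-2}\}$.

We induct on $h$; there is nothing to prove for $h\le k$. Suppose $z_D(h+1)\le\delta$.

If $z_D(h)\le\delta$, the induction hypothesis applies to all $m\le D$. The bound on $e_D(h+1)$ follows from (8) and condition 1. The bound on $x_D(h+1)$ follows from (9), (14) and condition 3, because $\theta x-bx^2$ increases on $[0,1/4]$.

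If $z_D(h)>\delta$, then $z_D(h+1)\ge\delta/2$ by condition 1. Lemmas 4 and 5, condition 2 and the induction hypothesis give
$$s_D(h+1)\le C/\sqrt k+C_k\sqrt{\delta'}.$$
Choose $k$ large and then $\delta'$ small. By (6), both $x_D(h+1)$ and $e_D(h+1)$ are then at most $\delta/2$. ∎

### The case $\gamma>2$

For real $t>0$ define
$$z_t(h)=u\exp\big(K\omega(u)-t^{-\alpha}\big),\qquad u=u_t(h)=\frac{A\,t^{\alpha+B\sqrt\varepsilon}}{\tau(h)}.$$
We choose the parameters in this order: $\delta$ small, which fixes $k$ and $\delta'$; then $K$ large; then $A$ and $B$ large; finally $\varepsilon_0$ small, with $B\sqrt{\varepsilon_0}\le1$.

For $D\ge1$ we have $u\le u\exp(K\omega(u))\le3z_D$. In particular $z_1(h)>\delta$ for $h\le k$ once $A$ is large.

Suppose $z_D(h+1)\le\delta$, and put $u_+=u_D(h+1)$. Then
$$u_+\exp(K\omega(u_+))\le1.\tag{17}$$
So $\tau(h+1)\ge A$, and
$$1\le\frac{\tau(h+1)}{\tau(h+1-k)}\le\Big(\frac1\theta+\frac{3^k}A\Big)^k.\tag{18}$$
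Our choices make the right side as close to $1$ as we wish.

**Condition 1.** Put $p=\tau(h)/\tau(h+1)$. By (16) and $\omega(u_+)\le1$,
$$z_D(h+1)/z_D(h)\ge p\exp(-K(1/p-1)).$$
By (18), this is at least $\rho_1$.

**Condition 2.** We may assume $D\ge2$. By (18), $u_{\lfloor D/2\rfloor}(h+1-k)\le2^{-\alpha/2}u_+$. Put $\chi=2^{-\alpha/4}<1$. Then (16) and (17) give
$$z_{\lfloor D/2\rfloor}(h+1-k)\le u_+\exp(\chi K\omega(u_+))\le u_+^{1-\chi}.$$
Since $\omega(u_+)\ge u_+/2$, (17) also gives $u_+^2\le2/K$. So condition 2 holds for large $K$.

**Condition 3.** Write $z=z_D(h)\le\delta$, $u=u_D(h)\le3z\le1$ and $\tau=\tau(h)$. The ratio $z_t(h)/t^\alpha$ increases in $t$. By (15), Lemma 7 and (16),
$$b\Big(z^2-\frac\gamma2S_D(z_\cdot(h))\Big)\ge c_1z^2G,\qquad G:=B\sqrt\varepsilon+\min\{1,K\omega(u)\}+D^{-\alpha},\tag{19}$$
where $c_1$ is independent of the parameters.

We have $p=\theta\tau/(\tau+\theta)\ge\theta-4/\tau$, and so $1-p\le\varepsilon+4/\tau$. Using (16) and $1/\tau\le uD^{-\alpha}/A$,
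$$z_D(h+1)\ge zp\big(1-K(1-p)\omega(u)\big)\ge\theta z-CKz^2\Big(\frac{D^{-\alpha}}A+\sqrt\varepsilon\Big).$$
For large $A$ and $B$, this is at least $\theta z-\frac12c_1z^2G$.

It remains to check that $C_2\sqrt z\le\frac12c_1G$. If $K\omega(u)\ge1$, this holds because $\delta$ is small. Otherwise $z\le3u$, so $\sqrt z\le2(\omega(u)+\sqrt\varepsilon)$, and it holds because $K$ and $B$ are large. Together with (19), this proves condition 3.

**Conclusion.** When $u$ is below a small constant, $z_D(h)\le\exp(K)\,u\le\delta$, and Lemma 8 applies. For larger $u$ we use $s_D\le1$. By (6), for all $D$ and $h$,
$$s_D(h)^2+x_D(h)+e_D(h)\le C\,D^{\alpha+B\sqrt\varepsilon}/\tau(h).\tag{20}$$
This proves the upper bounds in Theorems 2(a) and 3.

### The case $\gamma=2$

Given $\beta>0$, use the same barrier with $\beta$ in place of $\alpha$. The argument above verifies condition 3 with $2\Gamma(2\beta+1)/\Gamma(\beta+1)^2>2$ in place of $\gamma$. That implies condition 3 for $\gamma=2$. So (20) holds with exponent $\beta$, which proves Theorem 2(b).

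### The case $\gamma<2$

Here $\theta=1$. Take
$$z_D(h)=\frac A{h-B\log(2D)},$$
interpreted as $\infty$ when the denominator is not positive.

When $z=z_D(h)$ is finite, $S_D(z_\cdot(h))\le z^2$ and $z_D(h+1)\ge z-z^2/A$. So condition 3 holds once $1/A+C_2\sqrt\delta\le b(1-\gamma/2)$.

If $z_D(h+1)\le\delta$, then $z_D(h+1)/z_D(h)\ge1-\delta/A$, which gives condition 1 for large $A$. Also $z_{\lfloor D/2\rfloor}(h+1-k)\le A/(B\log2-k)$ once $B\log 2>k$. Taking $B$ large gives condition 2 and the initial condition.

Thus $s_D^2+x_D+e_D\le C/h$ for $D\le\exp(h/(4B))$ and large $h$. Bounded $h$ is absorbed into $C$. This proves Theorem 2(c). ∎

## 6. Lower bounds on the correlation

Let $\gamma>2$ and put $\sigma=\min\{\alpha,1\}/4$. With new parameters $a,K,B,u_*$, define
$$u=u_t(h)=\frac{a\,t^{\alpha-B\sqrt\varepsilon}(1+t^{-\sigma})}{\tau(h)},\qquad v=\min\{u,u_*\},\qquad z_t(h)=f(u):=v\exp(-K\omega(v)).$$
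We choose $a$ first, then $K\ge1$ large, then $B$ large, then $u_*$ small, and finally $\varepsilon_0$ small. In particular we require
$$K\sqrt{u_*}\le1,\qquad B\sqrt\varepsilon\le\sigma,\qquad\sqrt\varepsilon\le u_*.$$
Then $v/3\le z_t(h)\le v$. We will prove that
$$x_D(h)\ge z_D(h)\quad\text{for all }D,h.\tag{21}$$
By (6), this gives the lower bounds in Theorems 2(a) and 3. In Theorem 3 we take the larger of the two values of $B$.

**The gain from the convolution.** By (16), $d\log f/d\log u$ lies in $[0,\,1-K\omega(v)/2]$ for $u\ne u_*$. Also
$$\frac{d\log u}{d\log t}=\alpha-B\sqrt\varepsilon-\frac\sigma{1+t^\sigma}\in[\alpha/2,\alpha].$$
So $z_t(h)$ is nondecreasing in $t$, and $L(t)=\log(z_t(h)/t^\alpha)$ satisfies
$$tL'(t)\le-B\sqrt\varepsilon-\frac\sigma{1+t^\sigma}-\frac\alpha4K\omega(v).$$

For $D\ge2$, integrate this over $[(D-1)/2,D-1]\subset[D/4,D]$. On that interval $v$ is at least $4^{-\alpha}$ times its value at $D$. From now on $z,u,v$ denote the values at $(D,h)$. Since $z_{D-1}(h)\ge(1-1/D)^\alpha z$, Lemma 7 and (15) give
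$$\frac\gamma2S_D(z_\cdot(h))\ge z^2(1-1/D)^{2\alpha}\Big(1+c\big(B\sqrt\varepsilon+D^{-\sigma}+K\omega(v)\big)\Big).$$
As $\sigma<1$, the term $D^{-\sigma}$ absorbs the loss $O(1/D)$ for large $D$. So there are $D_0\ge1$ and $c_2>0$, independent of the parameters, such that
$$b\Big(\frac\gamma2S_D(z_\cdot(h))-z^2\Big)\ge c_2z^2\big(B\sqrt\varepsilon+K\omega(v)\big)\qquad(D>D_0).\tag{22}$$

Fix $a=D_0^{-\alpha}/2$. By (7), (21) then holds for $D\le D_0$ and all $h$. It also holds for $h=0$ and all $D$, since $x_D(0)\ge1$.

**The change in height.** We claim that
$$z_D(h+1)\le f(\theta u)\le\theta z+CK\sqrt\varepsilon\,z^2.\tag{23}$$
The first inequality holds because $u_D(h+1)\le\theta u$. For the second there are three cases.

- If $\theta\ge1$, then $f(\theta u)\le\theta z$, because $f(u)/u$ is nonincreasing.
- If $\theta<1$ and $u\le u_*$, then (16) gives $f(\theta u)\le\theta z\exp(K\varepsilon\omega(u))\le\theta z+6K\sqrt\varepsilon z^2$.
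- If $\theta<1$ and $u>u_*$, then $f(\theta u)\le z=\theta z+\varepsilon z$, and $\varepsilon\le\sqrt\varepsilon\,u_*\le3\sqrt\varepsilon\,z$.

**The induction.** Assume (21) at height $h$. We prove it at height $h+1$ by induction on $D>D_0$.

If $u_D(h+1)>2^\alpha u_*$, then $u_{D-1}(h+1)>u_*$. So $z_D(h+1)=z_{D-1}(h+1)$, and the claim follows from $x_D\ge x_{D-1}$.

Now assume $u_D(h+1)\le2^\alpha u_*$. It suffices to show
$$x_D(h+1)\ge\theta z+b\Big(\frac\gamma2S_D(z_\cdot(h))-z^2\Big)-C_3z^{5/2}\tag{24}$$
with $C_3$ independent of $K$, $B$ and $u_*$. Indeed, $\sqrt z\le\omega(v)+\sqrt\varepsilon$, so (22)–(24) give
$$x_D(h+1)-z_D(h+1)\ge z^2\big[(c_2K-C_3)\,\omega(v)+(c_2B-C_3-CK)\sqrt\varepsilon\big].$$
This is nonnegative when $K$, and then $B$, is large.

*Setting I.* Here $u\le2u_D(h+1)\le2^{\alpha+1}u_*$, so $D^\alpha/\tau(h)\le u/a\le Cz$. By (20),
$$s_D(h)^2+x_D(h)+e_D(h)\le Cz.$$
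The error in (9) is therefore at most $C_3z^{5/2}$, and $x_D(h)\le1/4$ if $u_*$ is small. Now (24) follows from (9), (14) and the monotonicity of $\theta x-bx^2$ on $[0,1/4]$.

*Setting II.* Here $s_D^2=x_D\le1$, and $\mathbb E[\xi_D^j\mid X_o]=\lambda x_D(h)\varphi(X_o)$ exactly. Using one coordinate of $\sum_j\xi_D^j$ as a test function gives
$$x_D(h+1)\ge\frac{\theta x_D(h)}{1+(d-1)\lambda^2x_D(h)}\ge\frac{\theta x_D(h)}{1+\theta x_D(h)}.\tag{25}$$
Iterate this for $1/x_D$ and use $x_D\le1$. We get $x_D(h-j)\le\tau(j)\,x_D(h)$ for $0\le j\le h$. Since $e_D(0)\le C=Cx_D(0)$, iterating (8) gives
$$e_D(h)\le C\sum_{j=0}^h\rho^jx_D(h-j)\le Cx_D(h)\sum_{j\ge0}\rho^j\tau(j)\le Cx_D(h),$$
provided $\varepsilon_0$ is so small that $\theta\ge\sqrt\rho$. So the error in (9) is at most $C_3x_D(h)^{5/2}$.

Choose $\delta_1>0$ such that $\theta x-bx^2-C_3x^{5/2}$ increases on $[0,\delta_1]$. If $x_D(h)\le\delta_1$, then (24) follows from (9) and (14). Otherwise (25) gives directly $x_D(h+1)\ge\delta_1/3\ge u_*\ge z_D(h+1)$, for small $u_*$.

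This proves (21) and completes the proofs of Theorems 2(a) and 3. ∎

## 7. Fixed degree: proof of Theorem 2(d)

Here $\theta=1$ and $b=1-1/d$. Fix $D$. By Section 5, $s_D^2$, $x_D$ and $e_D$ are $O(1/h)$, whatever the value of $\gamma$. Together with (7), this shows that $p_h=bh\,x_D(h)$ stays in a compact subset of $(0,\infty)$.

The quantity $S_D(x)$ involves only $x_1,\dots,x_{D-1}$. By induction on $D$, assume $bh\,x_m(h)\to\kappa_m$ for $m<D$. Then (9) gives
$$p_{h+1}-p_h=\frac1h\Big(p_h-p_h^2+\frac\gamma2S_D(\kappa)+o(1)\Big).$$
The limiting drift is positive on $(0,\kappa_D)$ and negative on $(\kappa_D,\infty)$. The increments tend to zero and $\sum1/h=\infty$, so $p_h\to\kappa_D$. Finally, (6) gives $s_D^2=x_D+O(h^{-3/2})$. ∎
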